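# The missing label problem is always solvable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a compact connected Lie group and $K$ any closed subgroup. We prove that the enveloping algebra of $G$ contains a Hermitian $K$-invariant element whose eigenspaces, in every irreducible representation of $G$, are irreducible representations of $K$. Almost every Hermitian invariant of sufficiently large degree has this property. On a multiplicity space of dimension $d$, the generic such operator has Galois group $\mathfrak S_d$.

## 1. Introduction

Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$, and let $K\subset G$ be a closed subgroup. Put $U=U(\mathfrak g)$ and $A=U^K$, and let $A_N$ be the space of elements of $A$ of degree at most $N$. The rule $X^*=-X$ on the real Lie algebra extends to an antilinear anti-involution of $U$. The Hermitian elements of $A_N$ form a real form $A_N^h$.

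For irreducible representations $V$ of $G$ and $W$ of $K$, the algebra $A$ acts on the multiplicity space
$$M(V,W)=\operatorname{Hom}_K(W,V).$$
The *missing label problem* asks for commuting Hermitian elements of $A$, the same for all $V$ and $W$, whose joint eigenspaces in every $M(V,W)$ are lines.

For a single $V$ this is trivial, because $A$ maps onto $\operatorname{End}_K V$. The difficulty is that the operators are fixed while the multiplicities are unbounded. Irreducibility of the action of $A$ does not settle the matter, since a generic linear combination of generators of a matrix algebra can have a multiple eigenvalue. This happens for $\mathfrak{su}_3$ in its adjoint representation, and in Laffey's counterexample to Kippenhahn's conjecture [La].

### Previous results

Racah [Ra] and Peccia–Sharp [PS] counted the independent operators available. Labelling operators have been constructed for many individual chains, including $SU(3)\supset SO(3)$ [JMPW] and $SU(4)\supset SU(2)\times SU(2)$ [Q]; see also [BC]. For $SU(3)\times SU(3)\supset SU(3)$, Pluhař–Smirnov–Tolstoy [PST] and Crampé–Poulain d'Andecy–Vinet [CPV] deduce simplicity of the spectrum from explicit matrices. The latter authors ask about higher rank and more tensor factors, and observe that there seem to be no exact formulas for the eigenvalues.

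The strongest general results come from Gaudin algebras, which solve the problem in the following cases:

- diagonal subgroups $H\subset H^n$, by Mukhin–Tarasov–Varchenko [MTV] in type A and Rybnikov [Ry] in all types;
- maximal tori, by Feigin–Frenkel–Rybnikov [FFR];
- chains of Levi subgroups, through the limit algebras of Halacheva–Kamnitzer–Rybnikov–Weekes [HKRW].

For symmetric pairs, Panyushev and Yakimova [PY1] solved the classical, Poisson-commutative analogue. They also showed that their construction can fail to be commutative for other reductive subalgebras [PY2]. To my knowledge, no existence theorem was known for a general pair $(G,K)$.

### New results

**Theorem 1.** *For every compact connected Lie group $G$ and every closed subgroup $K$ there is an integer $N_0$ with the following property. If $N\ge N_0$, then every $T\in A_N^h$ outside a countable union of proper real algebraic subsets has simple spectrum on every $M(V,W)$, and has disjoint spectra on different multiplicity spaces.*

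*Equivalently, every eigenspace of $T$ in $\bigoplus_V V$ is an irreducible $K$-module.*

The group $K$ need not be connected. The theorem therefore covers point groups in $SO(3)$, as well as $SU(n)\supset SO(n)$, $Sp(2n)\supset U(n)$, $SU(mn)\supset SU(m)\times SU(n)$ and principal three-dimensional subgroups.

**Theorem 2.** *For all sufficiently large $N$, depending only on $(G,K)$, the following holds. For every $M=M(V,W)$ of dimension $d\geq1$, the polynomial $\det(t-x|_M)$, with $x$ a generic element of $A_N$, has Galois group $\mathfrak S_d$ over $\mathbb C(A_N)$.*

Thus for $d\ge5$ the generic label cannot be expressed by radicals in the coefficients of the operator.

**Corollary 3.**

1. *Let $G=K_0\supset K_1\supset\dots\supset K_n=\{1\}$ be any chain of closed connected subgroups. There are commuting Hermitian elements $T_i\in U(\mathfrak k_{i-1})^{K_i}$, $1\le i\le n$, with simple joint spectrum on every irreducible representation of $G$.*
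2. *Every compact homogeneous space $G/K$ carries a $G$-invariant, formally self-adjoint, elliptic differential operator all of whose eigenspaces are irreducible complex representations of $G$.*

Part 1 gives an orthonormal basis of Gelfand–Tsetlin type for every chain. Part 2 is a higher-order version of a question of Guillemin and Yau about Laplacians. That question has a positive answer for certain compact Lie groups [Sch] and for finite symmetry groups [MS], and a negative answer on irreducible symmetric spaces of rank at least two [PR].

These are existence results. The proof gives no explicit value of $N_0$, and it does not produce a commutative subalgebra of maximal transcendence degree. Theorem 2 does not exclude special operators with closed-form spectra.

### Method

If no element of $A_N$ has simple spectrum on a multiplicity space, then the determinant, viewed as a polynomial on $A_N$, has a repeated factor. Such a factor assigns to each available orthogonal projection an additive rank, which vanishes on lines (§3).

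The multiplicity spaces are the graded pieces of a commutative algebra. Once projections onto its ideals are allowed, Noetherian induction shows that this rank vanishes identically, which is a contradiction (§4).

These projections do not have bounded degree in $A$. However, they are limits of fractions $qp^{-1}$ with $p$ and $q$ of bounded degree, and that suffices (§§5–6). Disconnected subgroups are treated in §7.

## 2. Standard facts

**(F1)** Let a compact group $H$ act locally finitely by automorphisms on a finitely generated commutative $\mathbb C$-algebra $\mathcal R$. By Hilbert's theorem, $\mathcal R^H$ is finitely generated. Moreover, for every finite-dimensional $H$-module $F$, each isotypic component of $F\otimes\mathcal R$ is a finitely generated $\mathcal R^H$-module.

**(F2)** Apply (F1) to $\operatorname{gr}U=\operatorname{Sym}(\mathfrak g)$ and a closed subgroup $H\subset G$. Then $\operatorname{gr}U^H$ is commutative and finitely generated, so $U^H$ is finitely generated and Noetherian on both sides. Each $H$-isotypic component of $F\otimes U$ is a finitely generated $U^H$-module on either side.

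**(F3)** For irreducible $V$, the map $U\to\operatorname{End}V$ is onto. Averaging over $K$ shows that $A$ maps onto $\operatorname{End}_KV=\prod_W\operatorname{End}M(V,W)$. The centre $U^G$ acts on inequivalent irreducible representations by different characters.

**(F4)** Let $\Lambda$ be the weight lattice of $G$. Let $V_\lambda$ be the irreducible module of highest weight $\lambda$, and set $V_\lambda=0$ if $\lambda$ is not dominant. Under the Cartan product, $\bigoplus_\lambda V_\lambda$ is a finitely generated commutative $\Lambda$-graded algebra on which $G$ acts by automorphisms. It is the algebra of regular functions on $G_{\mathbb C}$ invariant under a maximal unipotent subgroup.

## 3. Repeated factors of the determinant

Let $M$ be a finite-dimensional Hilbert space and $L\subset\operatorname{End}M$ a complex subspace containing $1$. We say that $L$ *separates* $M$ if some element of $L$ has $\dim M$ distinct eigenvalues. A subspace of an algebra acting on $M$ separates $M$ if its image does. The zero space is separated by convention.

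A *double factor* on $L$ is a nonconstant polynomial $f$ on $L$ such that $f(1)=1$ and $f^2$ divides $\det|_L$. It is homogeneous, and it does not vanish at invertible elements.

**Lemma 4.**

(a) *Let $f$ be a double factor, and let $p,q\in L$ with $p$ invertible. Then $f(tp-q)/f(p)$ is monic in $t$ of degree $\deg f$, and its square divides $\det(tp-q)/\det p$.*

(b) *$L$ separates $M$ if and only if there is no double factor on $L$.*

(c) *If $f$ is a double factor and $x,y,xy\in L$, then $f(xy)=f(x)f(y)$.*

*Proof.* Part (a) is immediate. With $p=1$ it gives the "only if" part of (b).

Suppose there is no double factor. Then $\det|_L$ is squarefree, and so is its pullback $\det(t-x)$ under the linear surjection $\mathbb C\oplus L\to L$. By Gauss's lemma, this monic polynomial in $t$ is squarefree over $\mathbb C(L)$. Its discriminant is therefore a nonzero polynomial on $L$. This proves (b).

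For (c), we use Frobenius's argument for group determinants. Let $m=\deg f$. The polynomial $f((a+x)(b+y))\in\mathbb C[a,b]$ divides $\det(a+x)\det(b+y)$, so it has the form $u(a)v(b)$. It has degree at most $m$ in each variable, and the coefficient of $a^mb^m$ is $1$. We may therefore take $u$ and $v$ monic of degree $m$. The coefficient of $b^m$ gives $u(a)=f(a+x)$, and likewise $v(b)=f(b+y)$. Now put $a=b=0$. ∎

Fix a double factor $f$. Let $S\subset M$ be a subspace whose orthogonal projection $P_S$ lies in $L$. The square of $f(1-P_S+tP_S)$ divides $t^{\dim S}$, so there is an integer $r(S)$ with
$$f(1-P_S+tP_S)=t^{r(S)},\qquad 0\le 2r(S)\le\dim S. \tag{1}$$
By Lemma 4(c), $r$ is additive on mutually orthogonal subspaces whose projections lie in $L$. Also
$$r(M)=\deg f>0. \tag{2}$$

The next lemma is the key step.

**Lemma 5.** *Let $S\subset M$, and let $S_-$ and $S_+$ be finite-dimensional Hilbert spaces. Suppose that linear maps $a_1,a_2:S_-\to S$ and $b_1,b_2:S\to S_+$ satisfy*

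- *$b_1a_2=b_2a_1$;*
- *$c_1b_1+c_2b_2$ is injective for every nonzero $(c_1,c_2)\in\mathbb C^2$.*

*Let $S'$ be the orthogonal complement of $a_1S_-$ in $S$. Suppose that $L$ contains $P_S$, $P_{S'}$ and all the operators*
$$a_ia_j^*,\qquad b_i^*b_j,\qquad b_i^*b_ja_ka_l^*,$$
*extended by zero on $S^\perp$. Then, for any double factor on $L$, $r(S')=0$ implies $r(S)=0$.*

*Proof.* For $x\in L$ with $x=P_SxP_S$, put $\gamma(x)=f(1-P_S+x)$. By Lemma 4(c), $\gamma(xy)=\gamma(x)\gamma(y)$ whenever $xy\in L$. In particular, $\gamma$ is homogeneous of degree $r(S)$. It is nonzero at operators that are invertible on $S$.

We have
$$a_1a_1^*=(a_1a_1^*+P_{S'})(P_S-P_{S'}).$$
The first factor is invertible on $S$. For the second, $\gamma(P_S-P_{S'})=f(1-P_{S'})=1$ because $r(S')=0$. Hence $\gamma(a_1a_1^*)\ne0$.

Suppose that $r(S)>0$. For $c\in\mathbb C^2$, write $a_c=c_1a_1+c_2a_2$ and $b_c=c_1b_1+c_2b_2$. The binary form $c\mapsto\gamma(a_ca_1^*)$ has positive degree, so it vanishes at some $c\ne0$. Since $b_ca_1=b_1a_c$, we have
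$$(b_c^*b_c)(a_1a_1^*)=(b_c^*b_1)(a_ca_1^*).$$
Apply $\gamma$. The right side gives zero. The left side does not, because $b_c$ is injective and so $b_c^*b_c$ is invertible on $S$. This is a contradiction. ∎

## 4. Graded commutative algebras

Let $\Lambda$ be a lattice and $R=\bigoplus_{\lambda\in\Lambda}R_\lambda$ a finitely generated commutative graded $\mathbb C$-algebra. Assume that each $R_\lambda$ is finite-dimensional, and give it an arbitrary Hermitian inner product.

For homogeneous $s\in R$, we also write $s$ for multiplication by $s$, and $s^*$ for its adjoint. For a homogeneous ideal $I$, let $Q_I$ be the orthogonal projection onto $\bigoplus_\lambda I_\lambda^\perp$. Let $\mathcal D$ be the span of all words of total degree zero in the operators $s$, $s^*$ and $Q_I$.

**Proposition 6.** *Some finite-dimensional subspace of $\mathcal D$ containing $1$ separates every $R_\lambda$.*

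*Proof.* For homogeneous ideals $I\subset J$, let $S_\lambda(I,J)$ be the orthogonal complement of $I_\lambda$ in $J_\lambda$. It is isomorphic to $(J/I)_\lambda$, and its orthogonal projection is $Q_I-Q_J$.

Call the pair $(I,J)$ *negligible* if there is a finite-dimensional subspace $\mathcal L\subset\mathcal D$, containing $1$ and $Q_I-Q_J$, with the following property:

> For every $\lambda$, every subspace $L\subset\operatorname{End}R_\lambda$ containing the image of $\mathcal L$, and every double factor on $L$, one has $r(S_\lambda(I,J))=0$.

If $(I,J)$ and $(J,J')$ are negligible, then so is $(I,J')$: add the two spaces $\mathcal L$ and use additivity of $r$.

We claim that every pair is negligible. If not, choose a non-negligible pair for which $\operatorname{Ann}(J/I)$ is maximal. The module $J/I$ has a finite graded filtration whose quotients are degree shifts of modules $R/\mathfrak p$, where each $\mathfrak p$ is a homogeneous prime containing $\operatorname{Ann}(J/I)$. Some step of this filtration is non-negligible. Passing to that step, we may assume that $J/I$ is a shift of $R/\mathfrak p$, and that every pair whose annihilator strictly contains $\mathfrak p$ is negligible.

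If all graded pieces of $R/\mathfrak p$ have dimension at most one, then $(I,J)$ is negligible by (1).

Otherwise, choose $\nu\in\Lambda$ and $s_1,s_2\in R_\nu$ that are linearly independent modulo $\mathfrak p$. Put $I'=I+s_1J$. The annihilator of $J/I'$ contains $\mathfrak p$ and $s_1$, so $(I',J)$ is negligible. Let $\mathcal L'$ be a space witnessing this.

Put $P=Q_I-Q_J$ and $\sigma_i=Ps_iP$. On $\bigoplus_\lambda S_\lambda(I,J)\cong J/I$, the operator $\sigma_i$ is multiplication by $s_i$. Hence $\sigma_1$ and $\sigma_2$ commute. Since $\mathfrak p$ is prime, every nontrivial linear combination of them is injective on this space. Let $\mathcal L$ be spanned by $\mathcal L'$, by $P$, and by the finitely many operators
$$\sigma_i\sigma_j^*,\qquad\sigma_i^*\sigma_j,\qquad\sigma_i^*\sigma_j\sigma_k\sigma_l^*.$$
For any $\lambda$, apply Lemma 5 with $S=S_\lambda(I,J)$ and $S_\pm=S_{\lambda\pm\nu}(I,J)$, taking $a_i$ and $b_i$ to be restrictions of $\sigma_i$. Here $S'=S_\lambda(I',J)$, so $r(S')=0$, and therefore $r(S)=0$. Thus $(I,J)$ is negligible. This contradiction proves the claim.

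In particular, $(0,R)$ is negligible. By (2), there is no double factor on the image of the corresponding space $\mathcal L$ in any $\operatorname{End}R_\lambda$. Lemma 4(b) finishes the proof. ∎

## 5. Clearing denominators uniformly

Write
$$\rho_z(h)=z(z+h)^{-1}.$$
Thus $\rho_z(0)=1$. If $h$ is a Hermitian matrix, then as $z\to0$ the matrix $\rho_z(h)$ tends to the orthogonal projection onto $\ker h$.

The next lemma rests on the known fact that monic polynomials over a Noetherian ring form an Ore set [RSS]. We include the argument.

**Lemma 7.** *Let $B$ be a right Noetherian $\mathbb C$-algebra, $e\in B$ an idempotent, $E\subset B$ a finite-dimensional subspace, and $n\ge1$. There is a finite-dimensional subspace $D\subset eBe$, containing $e$, with the following property.*

*Let $\mathcal M$ be any finite-dimensional left $B$-module, and let $y_{ij},h_{ij}\in E$ be arbitrary. Consider the $\operatorname{End}(e\mathcal M)$-valued rational function*
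$$x(z)=\sum_{i=1}^n e\,y_{i1}\rho_z(h_{i1})\cdots y_{in}\rho_z(h_{in})\,e. \tag{3}$$
*For all but finitely many $z\in\mathbb C$, there are $p,q\in D$ such that $p$ is invertible on $e\mathcal M$ and $x(z)=qp^{-1}$.*

*Proof.* Fix a basis of $E$. Adjoin to $B$ one central indeterminate for each coordinate of each $y_{ij}$ and $h_{ij}$. The resulting polynomial ring $C$ is right Noetherian. Expansion of (3) at $z=\infty$ defines a universal series $\mathbf x\in C((z^{-1}))$.

Let $\mathcal O$ be the set of $u\in C((z^{-1}))$ such that $up\in C[z]$ for some monic $p\in C[z]$. It contains $C[z]$ and all $\rho_z(h)$ with $h\in C$.

Let $\bar u$ be the class of $u$ in the right $C[z]$-module $C((z^{-1}))/C[z]$. Then $u\in\mathcal O$ if and only if $\bar uC[z]$ is finitely generated as a right $C$-module. One direction follows from division by a monic polynomial. For the other, finite generation gives $\bar uz^k\in\sum_{i<k}\bar uz^iC$ for some $k$.

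Since $C$ is right Noetherian, this description shows that $\mathcal O$ is closed under sums and under right multiplication by $C[z]$. It is also closed under products. Indeed, let $u,u'\in\mathcal O$, and choose a monic $p'$ with $u'p'\in C[z]$. Then $uu'p'\in\mathcal O$, so $uu'p'p\in C[z]$ for some monic $p$.

It follows that $\mathbf xp_0=q_0$ with $p_0,q_0\in C[z]$ and $p_0$ monic. Since $\mathbf x=e\mathbf xe$, we have
$$\mathbf x\,(ep_0e)=eq_0e.$$
Let $D\subset eBe$ be spanned by the coefficients of $ep_0e$ and $eq_0e$, viewed as polynomials in $z$ and the indeterminates.

Now specialise the indeterminates and act on $e\mathcal M$. We obtain an identity of rational functions $x(z)p(z)=q(z)$, where $p(z)$ and $q(z)$ take values in $D$. The leading coefficient $e$ of $p$ acts as the identity, so $p(z)$ is invertible for all but finitely many $z$. ∎

## 6. Proof of Theorem 1 for connected $K$

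We first treat spaces of invariant vectors. Here $K$ may be any closed subgroup.

**Proposition 8.** *There is an $N$ such that $A_N$ separates $V^K$ for every irreducible $G$-module $V$.*

*Proof.* Give each $V_\lambda$ a $G$-invariant inner product. By (F1) and (F4), the algebra $R=\bigoplus_\lambda V_\lambda^K$ satisfies the hypotheses of §4. Proposition 6 gives a finite list of degree-zero words in letters $s,s^*,Q_I$ whose span separates every $R_\lambda$.

For each ideal $I$ in these words, choose homogeneous generators $s_1,\dots,s_k$ and put $H_I=\sum_js_js_j^*$. Its kernel on $R_\lambda$ is $I_\lambda^\perp$, so
$$Q_I=\lim_{z\to0}\rho_z(H_I). \tag{4}$$
Replace each occurrence of each $Q_I$ in the list by any one of its terms $s_js_j^*$. This gives finitely many words in finitely many letters $s,s^*$. Let $\Sigma\subset\Lambda$ be the finite set of degrees of their terminal segments, including $0$. When these words are applied to $R_\lambda$, they pass only through spaces $R_{\lambda+\nu}$ with $\nu\in\Sigma$.

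*Step 1: one module containing all these spaces.* Write each $\nu\in\Sigma$ as a difference $\nu_+-\nu_-$ of dominant weights, taking $0_\pm=0$. Put
$$F_\nu=V_{\nu_+}\otimes V_{\nu_-}^*,\qquad F=\bigoplus_{\nu\in\Sigma}F_\nu.$$
If $\lambda$ and $\lambda+\nu$ are dominant, then
$$\operatorname{Hom}_G(V_{\lambda+\nu},F_\nu\otimes V_\lambda)=\operatorname{Hom}_G(V_{\lambda+\nu}\otimes V_{\nu_-},\,V_{\nu_+}\otimes V_\lambda)\neq0,$$
because both tensor products on the right contain $V_{\lambda+\nu_+}$. For each dominant $\lambda$, fix isometric $G$-embeddings $V_{\lambda+\nu}\subset F_\nu\otimes V_\lambda$, using the identity for $\nu=0$.

Let $B=(\operatorname{End}F\otimes U)^K$. By (F2), it is a finitely generated right $A$-module, and hence a right Noetherian ring. It acts on $\mathcal M_\lambda=(F\otimes V_\lambda)^K$, which contains all $R_{\lambda+\nu}$ with $\nu\in\Sigma$. Let $e\in B$ be the projection of $F$ onto $F_0=\mathbb C$. Then $eBe=A$ and $e\mathcal M_\lambda=R_\lambda$.

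*Step 2: the letters have bounded degree.* For $s\in V_\kappa$, define $\tilde s\in\operatorname{End}(F\otimes V_\lambda)$ as follows. On each $V_{\lambda+\nu}$ with $\nu,\nu+\kappa\in\Sigma$, it is Cartan multiplication by $s$. On the orthogonal complement of these spaces, it is zero. The map $s\mapsto\tilde s$ is $G$-equivariant. Therefore $\tilde s$ and $\tilde s^*$ lie in the isotypic components of types $V_\kappa$ and $V_\kappa^*$, respectively.

The map $\operatorname{End}F\otimes U\to\operatorname{End}(F\otimes V_\lambda)$ is equivariant and onto, so it is onto on each isotypic component. By (F2), each isotypic component of the source is finitely generated over $U^G$, and $U^G$ acts on $V_\lambda$ by scalars. Hence a finite-dimensional $G$-stable subspace of the source, *independent of $\lambda$*, maps onto the components of types $V_\kappa$ and $V_\kappa^*$. If $s$ is $K$-invariant, we may average the preimages of $\tilde s$ and $\tilde s^*$ over $K$.

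Only finitely many letters occur. So there is a finite-dimensional $E_0\subset B$, independent of $\lambda$, that contains preimages of all the required $\tilde s$ and $\tilde s^*$. The space $E=\mathbb C1+E_0+\operatorname{span}(E_0E_0)$ also contains preimages of the operators $\tilde H_I=\sum_j\tilde s_j\tilde s_j^*$. By the choice of $\Sigma$, the operators $\tilde s,\tilde s^*,\tilde H_I$ restrict to $s,s^*,H_I$ on each space $R_{\lambda+\nu}$ where our words use them.

*Step 3: conclusion.* Fix $\lambda$, and choose a linear combination $x$ of our words that has simple spectrum on $R_\lambda$. By (4) and Step 2, $x=\lim_{z\to0}x(z)$, where $x(z)$ has the form (3) with $E$ and $n$ independent of $\lambda$. Short words are padded using $y=1$ and $h=0$.

Let $D\subset A$ be the subspace given by Lemma 7. For a suitable $z$ near $0$, the operator $x(z)$ has simple spectrum and equals $qp^{-1}$ with $p,q\in D$. By Lemma 4(a), there is no double factor on the image of $D$. By Lemma 4(b), $D$ separates $R_\lambda$. Since $D$ is independent of $\lambda$, any $N$ with $D\subset A_N$ works. ∎

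Put $M_V=\bigoplus_WM(V,W)$. Theorem 1 follows from the following statement.

> **(S)** There is an $N_0$ such that $A_{N_0}$ separates $M_V$ for every irreducible $V$.

To see this, enlarge $N_0$ so that $A_{N_0}$ contains generators of $U^G$, and let $N\ge N_0$. The discriminant of the characteristic polynomial on $M_V$ is a nonzero polynomial on $A_N$. By (F3), so is the resultant of the characteristic polynomials on $M_V$ and $M_{V'}$ when $V\not\cong V'$. These countably many polynomials remain nonzero on the real form $A_N^h$. Any $T$ outside their zero sets has the required properties.

*Proof of (S) for connected $K$.* Apply Proposition 8 to the connected group $G\times K$ and the diagonal subgroup $\Delta K$. We have $M(V,W)=(V\otimes W^*)^{\Delta K}$. The Poincaré–Birkhoff–Witt theorem gives a $\Delta K$-stable decomposition
$$U_{\le N}(\mathfrak g\oplus\mathfrak k)=U_{\le N}(\mathfrak g)\oplus U_{\le N-1}(\mathfrak g\oplus\mathfrak k)\,\Delta\mathfrak k .$$
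The second summand kills $\Delta K$-invariant vectors. So $U_{\le N}(\mathfrak g\oplus\mathfrak k)^{\Delta K}$ and $A_N$ have the same image in $\operatorname{End}M(V,W)$. Hence some $A_N$ separates every $M(V,W)$.

Enlarge $N$ so that $A_N$ contains generators of the centre of $U(\mathfrak k)$. This centre distinguishes the modules $W$. For fixed $V$, the finitely many discriminants and resultants attached to the nonzero spaces $M(V,W)$ are then nonzero polynomials on $A_N$. Thus $A_N$ separates $M_V$. ∎

## 7. Proof of Theorem 1 for arbitrary $K$

Let $K^0$ be the identity component of $K$, and let $\ell=[K:K^0]$. We prove (S).

Fix an irreducible $V$, and write $M=M_V$ and $\mathcal E=\operatorname{End}_KV$. We regard $\mathcal E$ as a $*$-subalgebra of $\operatorname{End}M$. The rank on $M$ of an element of $\mathcal E$ is the length of its image in $V$ as a $K$-module.

**Lemma 9.** *There is an $N_1$, independent of $V$, with the following property. If $\Pi\in\mathcal E$ is Hermitian and has rank $k\le\ell$ on $M$, then there are $p_1,q_1\in A_{N_1}$, both invertible on $M$, such that $\Pi q_1p_1^{-1}$ has $k$ distinct nonzero eigenvalues.*

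*Proof.* Choose $n_0$ such that $\operatorname{gr}A$ is generated in degrees at most $n_0$. Since $\operatorname{gr}A$ is commutative, symmetrised products of elements of $A_{n_0}$ span $A$. By polarisation, so do the powers $w^j$ with $w\in A_{n_0}$.

It follows that the operators $(1+w)^{-1}$, where $w\in A_{n_0}$ and $1+w$ is invertible on $M$, span $\mathcal E$. Indeed, a linear functional vanishing on $(1+\varepsilon w)^{-1}$ for all small $\varepsilon$ vanishes on all powers of $w$, and $A$ maps onto $\mathcal E$.

Let $P\in\mathcal E$ be the orthogonal projection onto the image of $\Pi$. Since $\mathcal E$ is a product of full matrix algebras, there is $a\in\mathcal E$ such that $\Pi a$ has $k$ distinct nonzero eigenvalues. This condition is open, and it depends only on $PaP$. As $\dim P\mathcal EP\le\ell^2$, we can take $a$ to be a linear combination of at most $\ell^2$ operators $(1+w)^{-1}$. After adding a small scalar, we may assume that $a$ is invertible.

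Now $(1+w)^{-1}=\lim_{z\to1}\rho_z(w)$. Apply Lemma 7 with $B=A$, $e=1$, $E=A_{n_0}$ and $n=\ell^2+1$. It shows that $a$ is a limit of fractions $q_1p_1^{-1}$, with $p_1,q_1$ in a finite-dimensional subspace of $A$ that is independent of $V$ and $\Pi$. Any such fraction sufficiently close to $a$ works. ∎

*An averaged resolvent.* By §6, there is a Hermitian $T_0\in U^{K^0}$ whose eigenspaces in every irreducible $V$ are irreducible $K^0$-modules. Let $P_\tau$ denote its spectral projections on $V$, and let $\operatorname{Av}$ denote averaging under conjugation by $K$. Put
$$X(z)=\operatorname{Av}\big((z-T_0)^{-1}\big)=\sum_\tau\frac{\operatorname{Av}(P_\tau)}{z-\tau}\in\mathcal E .$$
The image of $\operatorname{Av}(P_\tau)$ in $V$ lies in a sum of $\ell$ irreducible $K^0$-modules. Thus every residue of $X$ is Hermitian and has rank at most $\ell$ on $M$.

The algebra $U^{K^0}$ is a finite sum of $K$-isotypic components of $U$. By (F2), it is a Noetherian left $A$-module. So there is a relation
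$$\sum_{j=0}^n\alpha_jT_0^j=0,\qquad\alpha_j\in A,\quad\alpha_n=1.$$
Put $p(z)=\sum_j\alpha_jz^j=\sum_j\alpha_j(z^j-T_0^j)$. Multiplying on the right by $(z-T_0)^{-1}$ and averaging gives
$$p(z)X(z)=q(z),\qquad q(z)=\sum_j\alpha_j\sum_{i<j}z^{j-1-i}\operatorname{Av}(T_0^i).$$
The polynomials $p,q\in A[z]$ are independent of $V$. They are monic, of degrees $n$ and $n-1$. Choose $N_2$ so that $A_{N_2}$ contains their coefficients.

*We claim that $A_{N_1+N_2}$ separates $M$.* If not, there is a double factor $f$ on its image, of degree $m>0$. The polynomials $f(q(z))$ and $f(p(z))$ are monic, of degrees $m(n-1)$ and $mn$. Hence their quotient
$$\phi(z)=\frac{f(q(z))}{f(p(z))}$$
has a pole at some $\tau\in\mathbb C$. Let $\Pi$ be the residue of $X$ at $\tau$, possibly zero, and let $k$ be its rank. Choose $a=q_1p_1^{-1}$ as in Lemma 9.

For $z\neq\tau$ near $\tau$, we have
$$\det\big(t-X(z)a\big)=\frac{\det\big(t\,p(z)p_1-q(z)q_1\big)}{\det\big(p(z)p_1\big)}.$$
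By Lemma 4(a), this is divisible by the square of the monic polynomial
$$\frac{f\big(t\,p(z)p_1-q(z)q_1\big)}{f\big(p(z)p_1\big)}.$$
By Lemma 4(c), the constant term of the latter is $(-1)^m\phi(z)f(q_1)/f(p_1)$, which tends to infinity as $z\to\tau$. Therefore $X(z)a$ has a *multiple* eigenvalue whose modulus tends to infinity.

On the other hand,
$$(z-\tau)X(z)a=\Pi a+O(|z-\tau|).$$
The operator $\Pi a$ has rank $k$ and has $k$ distinct nonzero eigenvalues, so it is diagonalisable. Apply Gershgorin's theorem in an eigenbasis. It shows that $(z-\tau)X(z)a$ has $k$ simple eigenvalues near these nonzero values, and that its other eigenvalues are $O(|z-\tau|)$. So all multiple eigenvalues of $X(z)a$ remain bounded as $z\to\tau$.

This contradiction proves the claim. Since $N_1+N_2$ is independent of $V$, statement (S) and Theorem 1 follow. ∎

## 8. Proof of Theorem 2

Enlarge $N_0$ so that $A_{N_0}$ generates $A$, and let $N\ge3N_0$. Take $T\in A_{N_0}^h$ as in Theorem 1. Let $t_1,\dots,t_d$ be its eigenvalues on $M=M(V,W)$, and write matrices in a corresponding orthonormal eigenbasis.

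Let $\Omega\subset A_N$ be the set of elements with simple spectrum on $M$. The Galois group contains the monodromy group of the eigenvalues over $\Omega$, so it suffices to show that the monodromy group is $\mathfrak S_d$.

The elements $\varphi(T)\in\Omega$, where $\varphi$ is a complex polynomial of degree at most $3$, form a path-connected set $\Omega_0$ containing $T$. On $\Omega_0$ the eigenvalues $\varphi(t_i)$ are consistently labelled by $i$. We may therefore use any point of $\Omega_0$ as a base point.

Suppose that $i\ne j$ and that some $w\in A_{N_0}^h$ has $w_{ij}\ne0$. We show that the transposition $(i\,j)$ occurs as a monodromy. Put
$$\varphi(t)=(t-t_i)(t-t_j)(t-c).$$
For generic $c$, the values $\varphi(t_k)$ with $k\ne i,j$ are distinct and nonzero. Consider
$$\varphi(T)+\varepsilon(T+\delta w)\in A_N,$$
with $\delta$ in a large fixed disc and $\varepsilon\ne0$ small. Of its eigenvalues, $d-2$ remain simple and holomorphic in $\delta$. The squared difference of the other two is holomorphic in $\delta$. By first-order perturbation theory, after division by $\varepsilon^2$ it converges uniformly, as $\varepsilon\to0$, to
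$$\big(t_i-t_j+\delta(w_{ii}-w_{jj})\big)^2+4\delta^2|w_{ij}|^2 .$$
This real quadratic polynomial is positive on $\mathbb R$, so it has two simple zeros. Take the disc large enough to contain them. By Hurwitz's theorem, they persist as simple zeros for small $\varepsilon$. A loop from $\delta=0$ around one of them is based in $\Omega_0$ and has monodromy $(i\,j)$.

Finally, form the graph on $\{1,\dots,d\}$ whose edges are these pairs $\{i,j\}$. It is connected, because $A_{N_0}^h$ generates $A$ and $A$ acts irreducibly on $M$. The transpositions along the edges of a connected graph generate $\mathfrak S_d$. ∎

**Choice of coefficients.** Let $N$ be as above, and let $T_1,\dots,T_k$ be a real basis of $A_N^h$. Let $\Bbbk\subset\mathbb C$ be a countable algebraically closed field containing the coefficients of all the polynomials $\det(t-\sum c_iT_i|_V)$ in $t,c_1,\dots,c_k$. Their factors that are monic in $t$ are also defined over $\Bbbk$. Hence any real numbers $c_i$ that are algebraically independent over $\Bbbk$ give an operator $\sum c_iT_i$ satisfying Theorem 1, with Galois group $\mathfrak S_d$ over $\Bbbk(c_1,\dots,c_k)$ on every multiplicity space. When $\Bbbk=\overline{\mathbb Q}$, the Lindemann–Weierstrass theorem allows the choice $e^{\sqrt2},e^{\sqrt3},e^{\sqrt5},\dots$

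## 9. Proof of Corollary 3

1. Apply Theorem 1 to each pair $K_{i-1}\supset K_i$ to obtain $T_i$. For $j>i$, the element $T_j$ lies in $U(\mathfrak k_i)$, so it commutes with $T_i$. By induction, each joint eigenspace of $T_1,\dots,T_i$ in an irreducible $G$-module is an irreducible $K_i$-module. For $i=n$ it is a line.

2. The algebra $A$ acts on $C^\infty(G/K)$ by $G$-invariant differential operators, and its Hermitian elements are formally self-adjoint. Take an even $N\ge N_0$. Let $C\in A_2^h$ be the Casimir element giving the Laplacian of a normal metric. By Theorem 1, we can choose $T\in A_N^h$ as in that theorem and so close to $C^{N/2}$ that it is elliptic. In the Peter–Weyl decomposition
$$L^2(G/K)=\widehat{\bigoplus_V}\;V^*\otimes V^K,$$
the operator $T$ acts on the factors $V^K$, with simple and mutually disjoint spectra. Each eigenspace is therefore a single copy of some $V^*$. ∎
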